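\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Cho--Chung--Yun positivity theorem for ${}_1F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cho, Chung and Yun proved that ${}_1F_2(a;b,c;-z)>0$ for $z>0$ when $b,c>a>0$, $b+c\ge 3a+\frac12$ and $(b-a)(c-a)\ge a/2$, except when the function is the square of a normalized Bessel function. We give a short elementary proof, based on a first-zero argument for the differential equation. It uses neither Bessel expansions nor terminating hypergeometric series. A variant of the argument gives a strictly larger positivity region.
\end{abstract}

\section{Introduction}

Fix $a>0$. For $b,c>0$ consider the entire function
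\[
F_{b,c}(z)={}_1F_2(a;b,c;-z)=\sum_{n\ge0}\frac{(a)_n}{(b)_n(c)_n}\frac{(-z)^n}{n!},
\]
and put $\Lambda=\{(a+\frac12,2a),\,(2a,a+\frac12)\}$. The following is the main theorem of Cho, Chung and Yun \cite[Theorem 4.2]{CCY}, written in the variable $z=x^2/4$.

\begin{theorem}\label{main}
Suppose that $b>a$, $c>a$,
\begin{equation}\label{hyp}
b+c\ge 3a+\tfrac12,\qquad (b-a)(c-a)\ge\tfrac a2,
\end{equation}
and $(b,c)\notin\Lambda$. Then $F_{b,c}(z)>0$ for all $z>0$.
\end{theorem}

The exception is necessary. For $(b,c)\in\Lambda$ the function is a constant multiple of $z^{1/2-a}J_{a-1/2}(\sqrt z)^2$, which has infinitely many positive zeros.

\paragraph{Previous work.}
Cho and Yun \cite{CY} proved the theorem in the smaller region
\[
b+c\ge 3a+\tfrac12,\qquad \min(b,c)\ge\min(2a,a+\tfrac12),
\]
called the Newton diagram. They also showed that $b,c>a$ and $b+c\ge3a+\frac12$ are necessary for nonnegativity. Kadankova, Simon and Wang \cite{KSW} gave a much shorter proof of nonnegativity on the Newton diagram. For the rest of the region \eqref{hyp} they quote \cite{CCY}.

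The proof in \cite{CCY} takes the Newton diagram as known. For the remaining parameters it expands $F_{b,c}$ in squares of Bessel functions by Gasper's formula \cite{Ga}. The coefficients are terminating ${}_4F_3$ series. Whipple's transformation turns these into ${}_7F_6$ series, which are estimated in two cases, one of them by induction. Strict positivity then comes from the interlacing of Bessel zeros. As reported in \cite{CaY}, the inductive case was repaired in a 2026 correction \cite{Cor}, with no change in the statement. The later papers \cite{CC,CaY} use the ${}_4F_3$ lemma or its consequences as input. I know of no other proof of the full theorem.

\paragraph{What is new.}
Section 2 proves Theorem \ref{main} in full, including the Newton diagram and strict positivity. There are two steps.
\begin{enumerate}
\item On the hyperbola $(b-a)(c-a)=a/2$, the differential equation gives two first-order identities which together rule out a first zero. This step is new and uses only calculus. It replaces Gasper's expansion, Whipple's transformation, the ${}_4F_3$ lemma and the interlacing of zeros.
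\item Every other $F_{b,c}$ in the region is a positive average of dilates of a function on the hyperbola. This averaging along lines $b+c=\text{const}$ is the device used in \cite{KSW}. We derive it in a few lines from Gauss's ${}_2F_1(1)$ sum and the beta integral, the only special-function formulas that the proof quotes.
\end{enumerate}
Section 3, which is not needed for Theorem \ref{main}, shows that the method gives more. The second inequality in \eqref{hyp} can be weakened to
\[
(b-a)(c-a)(bc+a)\ge a^2(a+1).
\]
To my knowledge this is also new. Section 4 applies it to the Askey--Szeg\H{o} problem.

\section{Proof of Theorem \ref{main}}

The Taylor coefficients $f_n$ of $F=F_{b,c}$ satisfy
$(n+1)(n+b)(n+c)f_{n+1}=-(n+a)f_n$. Equivalently,
\begin{equation}\label{ode}
z^2F'''+(b+c+1)zF''+(z+bc)F'+aF=0 .
\end{equation}
Put
\[
m=\frac{bc}{a},\qquad s=m-1-2a,
\]
so that $F(0)=1$, $F'(0)=-1/m$ and $F''(0)>0$. Define
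\[
U=zF''+mF'+F,\qquad H=U+zF'',\qquad D=FH-z(F')^2 .
\]

\subsection*{Step 1. On the hyperbola}

Suppose that $b,c>a$ and $(b-a)(c-a)=a/2$. Then $m=b+c-a+\frac12$ and $s=b+c-3a-\frac12$. We show that $F>0$ on $(0,\infty)$ if $s>0$. The argument rests on the identities
\begin{align}
zU'+(a+\tfrac12)U&=\tfrac12H, \label{idU}\\
zD'+(m-1)D&=sFU. \label{idD}
\end{align}

To check them, note first that by \eqref{ode},
\begin{equation}\label{U}
zU'+aU=z^2F'''+(m+a+1)zF''+(z+bc)F'+aF=\tfrac12zF''.
\end{equation}
This is \eqref{idU}. Next, $H=2U-mF'-F$, so \eqref{U} gives $zH'=(1-m)zF''-2aU-zF'$, that is,
\[
zH'+(m-1)H=sU-zF'.
\]
Since $2zF''+mF'=H-F$, we obtain
\begin{align}
zD'+(m-1)D&=zF'H+F\bigl(zH'+(m-1)H\bigr)-zF'(2zF''+mF')\notag\\
&=F\bigl(zH'+(m-1)H+zF'\bigr), \label{D}
\end{align}
and \eqref{idD} follows.

Now let $s>0$, so that $m>1$. We have $U(0)=0$, and $(a+1)U'(0)=\frac12F''(0)>0$ by \eqref{U}. So $F$ and $U$ are positive for small $z>0$. Suppose that $FU$ has a positive zero, and let $z_0$ be the first one. By \eqref{idD},
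\[
z^{m-1}D(z)=s\int_0^z t^{m-2}F(t)U(t)\,dt>0\qquad(0<z\le z_0).
\]
Hence $FH\ge D>0$ on $(0,z_0]$. So $F$ does not vanish on $(0,z_0]$, and both $F$ and $H$ are positive there. By \eqref{idU},
\[
z_0^{a+1/2}U(z_0)=\frac12\int_0^{z_0}t^{a-1/2}H(t)\,dt>0 .
\]
Thus $F(z_0)U(z_0)>0$, a contradiction. Therefore $F>0$ on $(0,\infty)$.

Finally, parametrize the hyperbola by $p=b-a>0$. Then $s=(p-a)(p-\frac12)/p$. So $s=0$ exactly on $\Lambda$, and the theorem is proved on the hyperbola. Letting $p$ increase to $\min(a,\frac12)$ and using the symmetry in $b,c$, we also get $F_{b,c}\ge0$ on $(0,\infty)$ for $(b,c)\in\Lambda$.

\subsection*{Step 2. Above the hyperbola}

Suppose that $b,c>a$, $b+c\ge3a+\frac12$ and $(b-a)(c-a)>a/2$. By the intermediate value theorem there is $u\in(0,b-a)$ such that
\[
(b_0,c_0)=(b-u,\,c+u)
\]
lies on the hyperbola. Since $b_0+c_0=b+c$, Step 1 gives $F_{b_0,c_0}\ge0$ on $(0,\infty)$. We may assume $b\le c$, so that $v=c-b_0>0$.

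Gauss's sum \cite[Theorem 2.2.2]{AAR} states that, for $w>u+v$,
\[
\frac{\Gamma(w)\Gamma(w-u-v)}{\Gamma(w-u)\Gamma(w-v)}
=1+\sum_{k\ge1}\frac{(u)_k(v)_k}{k!\,(w)_k}.
\]
Take $w=c_0+n$ with $n=0,1,2,\dots$. Then $w-u=c+n$, $w-v=b+n$ and $w-u-v=b_0+n>0$. Insert the beta integral
$(k-1)!/(w)_k=\int_0^1t^{w-1}(1-t)^{k-1}dt$.
All terms are positive, so we may sum under the integral sign. This gives
\[
C\,\frac{(b_0)_n(c_0)_n}{(b)_n(c)_n}=1+\int_0^1t^nK(t)\,dt,
\]
where
\[
C=\frac{\Gamma(b_0)\Gamma(c_0)}{\Gamma(b)\Gamma(c)}>0,\qquad
K(t)=t^{c_0-1}\sum_{k\ge1}\frac{(u)_k(v)_k}{k!\,(k-1)!}(1-t)^{k-1}>0 .
\]
The case $n=0$ shows that $K$ is integrable on $(0,1)$. Multiply by the $n$th term of the series for $F_{b_0,c_0}(z)$ and sum over $n$. By absolute convergence,
\[
C\,F_{b,c}(z)=F_{b_0,c_0}(z)+\int_0^1F_{b_0,c_0}(tz)K(t)\,dt .
\]
For $z>0$ the right side is strictly positive, because $F_{b_0,c_0}$ is continuous and nonnegative on $[0,\infty)$ and equals $1$ at $0$. This completes the proof of Theorem \ref{main}.\qed

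\begin{remark}
Where $F=y^2$, one has $D=y^3(4zy''+2my'+y)$. So $D$ measures the failure of $\sqrt F$ to satisfy a Bessel equation. Quadratic expressions of this kind are classical in the oscillation theory of third-order equations; see \cite{La,Gr}. The point here is to couple $D$ with $U$, so that each keeps the other positive.
\end{remark}

\section{Below the hyperbola}

\begin{theorem}\label{ext}
Suppose that $b>a$, $c>a$,
\begin{equation}\label{hyp2}
b+c\ge3a+\tfrac12,\qquad (b-a)(c-a)(bc+a)\ge a^2(a+1),
\end{equation}
and $(b,c)\notin\Lambda$. Then $F_{b,c}(z)>0$ for all $z>0$.
\end{theorem}

Keep $m,s,U,H,D$ as defined before Step 1, and put
\begin{gather*}
\kappa=\frac{(b-a)(c-a)}a=m+a-b-c,\qquad \varepsilon=1-2\kappa,\\
\delta=\kappa(m+1)-(a+1)=\kappa s-(a+1)\varepsilon .
\end{gather*}
The second inequality in \eqref{hyp2} says that $\delta\ge0$. Under \eqref{hyp} we have $\varepsilon\le0$ and $s\ge0$, so $\delta\ge0$. At each point of the hyperbola with $s>0$, both inequalities in \eqref{hyp2} are strict. So the region of Theorem \ref{ext} strictly contains that of Theorem \ref{main}.

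For $\kappa\ge\frac12$, Theorem \ref{ext} is Theorem \ref{main}. It remains to prove the following.

\begin{proposition}\label{below}
If $b,c>a$, $\kappa<\frac12$ and $\delta\ge0$, then $F=F_{b,c}>0$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
Here $s\ge(a+1)\varepsilon/\kappa>\varepsilon>0$, and so $m>1$. Put
\[
V=zF''=U-mF'-F,\qquad W=sU-\varepsilon V,
\]
so that $H=U+V$. The computation in \eqref{U} and the formula for $V$ give
\begin{equation}\label{UV}
zU'=\kappa V-aU,\qquad zV'=zU'-mV-zF'.
\end{equation}
Hence $zH'+(m-1)H=W-zF'$. Identity \eqref{D} holds for all parameters, so
\begin{equation}\label{idD2}
zD'+(m-1)D=FW.
\end{equation}
By \eqref{UV} we also have $zW'=(s-\varepsilon)(\kappa V-aU)+\varepsilon mV+\varepsilon zF'$. This can be written as
\begin{equation}\label{idW}
zW'+(a+1-\kappa)W=\delta H+\varepsilon(mH+zF').
\end{equation}
Indeed, on each side both $U$ and $V$ have coefficient $(1-\kappa)s+a\varepsilon=\delta+\varepsilon m$.

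The first equation in \eqref{UV} shows that the Taylor coefficients of $W$ and $V$ are related by
\begin{equation}\label{coef}
W_n=\Bigl(\frac{\kappa s}{n+a}-\varepsilon\Bigr)V_n,\qquad V_n=n(n+1)f_{n+1}.
\end{equation}
In particular $W(0)=0$ and $W'(0)=\delta F''(0)/(a+1)$.

Assume first that $\delta>0$. Then $F$ and $W$ are positive for small $z>0$. Suppose that $FW$ has a first positive zero $z_0$. As in Step 1, \eqref{idD2} shows that $D$, $F$ and $H$ are positive on $(0,z_0]$. So $W(z_0)=0$ and $W'(z_0)\le0$. At $z_0$ we have $sU=\varepsilon V$, and therefore
\[
-mF'-F=V-U=\frac{s-\varepsilon}{s+\varepsilon}\,H>0 .
\]
Thus $0<F<-mF'$ at $z_0$. Together with $D>0$ this gives
\[
-z_0F'F<mz_0(F')^2<mFH ,
\]
so $mH+z_0F'>0$ at $z_0$. Now \eqref{idW} gives $W'(z_0)>0$, a contradiction. Hence $F$ and $W$ are positive on $(0,\infty)$.

If $\delta=0$, a small increase of $c$ makes $\delta>0$ and keeps $\kappa<\frac12$. Passing to the limit gives $F\ge0$ and $W\ge0$ on $(0,\infty)$. By \eqref{coef}, $W_n\ne0$ for large $n$, so the entire function $FW$ has only isolated zeros. Integrating \eqref{idD2} gives $FH\ge D>0$ on $(0,\infty)$. So $F$ has no positive zero.
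\end{proof}

\section{Integrals of Bessel functions}

Let $\alpha,\gamma>-1$ and $\beta<\alpha+1$. Termwise integration shows that, for $x>0$,
\begin{equation}\label{int}
\int_0^x(x^2-t^2)^\gamma\, t^{-\beta}J_\alpha(t)\,dt
\end{equation}
has the same sign as $F_{b,c}(x^2/4)$, where
\[
a=\tfrac12(\alpha-\beta+1),\qquad b=\alpha+1,\qquad c=a+\gamma+1 .
\]
Conditions \eqref{hyp} become
\[
\beta\ge-\gamma-\tfrac12,\qquad \beta\ge-\frac{2\gamma+1}{2\gamma+3}(\alpha+1).
\]
So Section 2 also yields the positivity statements of \cite[Theorems 5.1 and 6.1]{CCY}.

Now take $\gamma=0$ and $-1<\alpha<\frac12$. By work of Makai and of Askey and Steinig (see \cite[Theorem B]{CCY}), the integral \eqref{int} is nonnegative for all $x>0$ if and only if $\beta\ge\beta(\alpha)$. Here $\beta(\alpha)$ is the exponent for which the integral vanishes when $x$ is the second positive zero of $J_\alpha$. The upper bound in \cite[Corollary 5.1]{CCY} is $\beta(\alpha)\le-(\alpha+1)/3$. It can now be improved.

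\begin{corollary}\label{AS}
Let $-1<\alpha<\frac12$, and let $r$ be the unique positive root of
\[
r^2(r+\alpha+3)=(\alpha+1)^2(r+1).
\]
Then $\beta(\alpha)<\alpha+1-2r<-(\alpha+1)/3$.
\end{corollary}

\begin{proof}
With $b=\alpha+1$ and $c=a+1$ we have $\kappa=(b-a)/a$ and
\[
a^2\delta=b^2(a+1)-a^2(a+b+2).
\]
The function $a\mapsto a^2(a+b+2)/(a+1)$ increases from $0$ to $\infty$. So $r$ exists and is unique, and $\delta$ has the sign of $r-a$.

At $a=b$ we have $\delta<0$. At $a=2b/3$ we have $\delta=\frac14-\frac b6>0$. Hence $2b/3<r<b$, which gives the second inequality of the corollary. For $a=r$ we then have $0<\kappa<\frac12$ and $\delta=0$. By Proposition \ref{below}, the integral with $\beta=b-2r$ is strictly positive for all $x>0$. Therefore $b-2r>\beta(\alpha)$.
\end{proof}

The table compares the two bounds with the numerical values of Askey and Steinig reproduced in \cite{CCY}. It plays no part in the proofs.
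\[
\begin{array}{r|ccc}
\alpha&\beta(\alpha)&\text{Corollary \ref{AS}}&-(\alpha+1)/3\\ \hline
-0.5&-0.1916&-0.1874&-0.1667\\
-0.3&-0.2593&-0.2546&-0.2333\\
0&-0.3545&-0.3503&-0.3333\\
0.3&-0.4435&-0.4413&-0.4333
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge University Press, 1999.

\bibitem{CaY} K. Castillo and S. Yakubovich, A proof of Askey's convexity conjecture, arXiv:2609.10209 (2026).

\bibitem{CC} Y.-K. Cho and S.-Y. Chung, The Newton polyhedron and positivity of ${}_2F_3$ hypergeometric functions, arXiv:2102.04111 (2021).

\bibitem{CCY} Y.-K. Cho, S.-Y. Chung and H. Yun, Rational extension of the Newton diagram for the positivity of ${}_1F_2$ hypergeometric functions and Askey--Szeg\H{o} problem, \emph{Constr. Approx.} 51 (2020); arXiv:1805.11855.

\bibitem{Cor} Y.-K. Cho, S.-Y. Chung and H. Yun, Correction to: Rational extension of the Newton diagram for the positivity of ${}_1F_2$ hypergeometric functions and Askey--Szeg\H{o} problem, \emph{Constr. Approx.} (2026). Cited here through \cite{CaY}.

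\bibitem{CY} Y.-K. Cho and H. Yun, Newton diagram of positivity for ${}_1F_2$ generalized hypergeometric functions, arXiv:1801.02312 (2018).

\bibitem{Ga} G. Gasper, Positive integrals of Bessel functions, \emph{SIAM J. Math. Anal.} 6 (1975), 868--881.

\bibitem{Gr} M. Gregu\v{s}, \emph{Third Order Linear Differential Equations}, Reidel, 1987.

\bibitem{KSW} T. Kadankova, T. Simon and M. Wang, On some new moments of Gamma type, arXiv:1908.03428 (2019).

\bibitem{La} A. C. Lazer, The behavior of solutions of the differential equation $y'''+p(x)y'+q(x)y=0$, \emph{Pacific J. Math.} 17 (1966), 435--466.

\end{thebibliography}

\end{document}
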